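\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\M}{\mathbf M}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\vd}{\mathbf d}
\newcommand{\ve}{\mathbf e}
\newcommand{\vu}{\mathbf u}
\newcommand{\vx}{\mathbf x}
\newcommand{\cond}[2]{\ensuremath{(\mathrm{#1}_{#2})}}
\DeclareMathOperator{\range}{range}
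\DeclareMathOperator{\Diag}{Diag}

\title{Uniqueness of the Canonical Polyadic Decomposition\\ of third-order tensors: a three-mode criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Canonical Polyadic Decomposition (CPD) writes a tensor as a shortest sum of rank-$1$ terms. We prove a deterministic criterion for the uniqueness of one factor matrix and of the whole CPD. It is stated in terms of triples of subspaces modulo which the tensor vanishes. The criterion contains Kruskal's theorem and its generalizations by Domanov and De Lathauwer, by Lovitz and Petrov, and by Gubkin. For $n\times n\times n$ tensors those results are confined to rank at most $2n-2$, whereas the new criterion is satisfied by generic factor matrices up to rank $3n-O(\sqrt n)$. We also show that the hypotheses under which Domanov and De Lathauwer obtained uniqueness of the third factor matrix determine all CPDs, and give overall uniqueness exactly when that matrix has no proportional columns. Finally, we confirm their conjecture that condition \cond{H}{m} implies condition \cond{C}{m}.
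\end{abstract}

\section{Introduction}

\subsection{Problem statement}
Unless stated otherwise, $\F$ is an arbitrary field. We write $r_{\A}$ for the rank of a matrix $\A$, $\A_S$ for its submatrix with column indices in $S$, and $k_{\A}$ for the largest $k$ such that any $k$ of its columns are linearly independent. The number of nonzero entries of a vector $\vd$ is $\omega(\vd)$, and $\ve_1,\ve_2,\dots$ are the standard basis vectors.

A \emph{polyadic decomposition} (PD) of $\T\in\F^{I\times J\times K}$ is an expression
\begin{equation}\label{eq:pd}
\T=[\A,\B,\C]_R:=\sum_{r=1}^R\va_r\otimes\vb_r\otimes\vc_r ,
\end{equation}
where the columns $\va_r$, $\vb_r$, $\vc_r$ of the \emph{factor matrices} $\A$, $\B$, $\C$ are nonzero. The least possible number of terms is the rank $r_{\T}$, and a PD of that length is \emph{canonical} (a CPD). The CPD is \emph{unique} if all CPDs of $\T$ consist of the same rank-$1$ terms. The \emph{third factor matrix is unique} if all CPDs have the same third factor matrix up to the order and scaling of its columns. For $S\subseteq\{1,\dots,R\}$ and $\vd\in\F^R$ we put
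\[
\T_S:=\sum_{r\in S}\va_r\otimes\vb_r\otimes\vc_r,\qquad \M(\vd):=\A\Diag(\vd)\B^T .
\]
The matrices $\M(\C^T\vx)$ are the linear combinations of the frontal slices of $\T$.

We look for conditions on one given PD \eqref{eq:pd} which imply that it is canonical and which describe all other CPDs of $\T$.

\subsection{Literature overview}

\subsubsection{Conditions on ranks of sets of columns}
Kruskal \cite{Kruskal} proved that \eqref{eq:pd} is the unique CPD if $k_{\A}+k_{\B}+k_{\C}\ge 2R+2$. Lovitz and Petrov replaced the $k$-ranks by ordinary ranks.

\begin{theorem}[{\cite[Theorem 2]{LP}}]\label{th:LP}
Suppose that
\begin{equation}\label{eq:LP}
r_{\A_S}+r_{\B_S}+r_{\C_S}\ge 2|S|+2\qquad\text{whenever } |S|\ge2 .
\end{equation}
Then $r_{\T}=R$ and the CPD of $\T$ is unique.
\end{theorem}

Sivan \cite{Sivan} has recently given a polynomial-time decomposition algorithm under \eqref{eq:LP}, together with another proof of uniqueness.

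\subsubsection{Conditions on ranks of slices}
Let $\mathcal C_m(\A)$ be the matrix of $m\times m$ minors of $\A$, and let $\odot$ be the column-wise Kronecker product. Domanov and De Lathauwer \cite{DDL1} studied the conditions
\begin{align*}
&r_{\A_S}+r_{\B_S}-|S|\ge\min(|S|,m)\quad\text{for all }S;\tag*{\cond{H}{m}}\\
&\mathcal C_m(\A)\odot\mathcal C_m(\B)\ \text{ has full column rank};\tag*{\cond{C}{m}}\\
&r_{\M(\vd)}\ge\min(\omega(\vd),m)\quad\text{for all }\vd\in\F^R;\tag*{\cond{U}{m}}\\
&r_{\M(\vd)}\ge\min(\omega(\vd),m)\quad\text{for all }\vd\in\range(\C^T).\tag*{\cond{W}{\le m}}
\end{align*}
They express the last two by means of minors; the translation is in \cite[\S\S2--3]{DDL1}. Our \cond{W}{\le m} is the conjunction of their conditions $\cond{W}{1},\dots,\cond{W}{m}$. They show that each of \cond{H}{m} and \cond{C}{m} implies \cond{U}{m}, and they conjecture that \cond{H}{m} implies \cond{C}{m}. Their most general result is the following.

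\begin{theorem}[{\cite[Proposition 4.9]{DDL1}}]\label{th:DDL}
Let $\F=\mathbb R$ or $\CC$, and let $m=R-r_{\C}+2\le\min(I,J)$. If $\A\odot\B$ has full column rank and \cond{W}{\le m} holds, then $r_{\T}=R$ and the third factor matrix of $\T$ is unique.
\end{theorem}

For $r_{\C}=R$, Jiang and Sidiropoulos \cite{JS} had shown that \cond{U}{2} characterizes uniqueness of the whole CPD. For $r_{\C}<R$, overall uniqueness is obtained in \cite{DDL2} under an additional inequality on $k$-ranks, or under conditions of type \cond{U}{m} in two modes. Answering a question from \cite{LP}, Gubkin removed these additions when \cond{U}{m} holds. We quote his theorem in the form given in \cite[\S3]{BL}.

\begin{theorem}[\cite{Gubkin}]\label{th:Gubkin}
If $k_{\C}\ge2$ and \cond{U}{m} holds for $m=R-r_{\C}+2$, then $r_{\T}=R$ and the CPD of $\T$ is unique.
\end{theorem}

\subsubsection{The range of these conditions}
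Let $I=J=K=n\ge2$. Theorem \ref{th:LP} requires $R\le 3n/2-1$. Theorems \ref{th:DDL} and \ref{th:Gubkin} require $m\le n$, and hence $R\le 2n-2$. The efficiently verifiable criteria of Koiran \cite{Koiran} and of Kothari, Moitra and Wein \cite{KMW} reach $4n/3$ and $(2-\varepsilon)n$, respectively. A \emph{generic} tensor is known to have a unique CPD for $R$ up to a constant multiple of $n^2$ (see \cite{CO}), but such a statement does not say which decompositions are unique.

\subsection{Results and organization}
The conditions \cond{U}{m} and \cond{W}{\le m} single out the third mode. We replace them by a condition in which all modes take part.

Let $p=(p_1,p_2,p_3)$ be a triple of nonnegative integers. Subspaces $E_1\subseteq\F^I$, $E_2\subseteq\F^J$, $E_3\subseteq\F^K$ form a \emph{triple of type $p$} if $\dim E_i\le p_i$ for all $i$. The triple \emph{annihilates} a tensor if the image of that tensor in
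\[
(\F^I/E_1)\otimes(\F^J/E_2)\otimes(\F^K/E_3)
\]
is zero. Thus $\va\otimes\vb\otimes\vc$ is annihilated exactly when $\va\in E_1$, $\vb\in E_2$ or $\vc\in E_3$. For nonempty $S\subseteq\{1,\dots,R\}$ put
\begin{equation}\label{eq:g}
g(S):=\min(r_{\A_S},p_1+1)+\min(r_{\B_S},p_2+1)+\min(r_{\C_S},p_3+1)-2 .
\end{equation}
For an integer $t$ with $0\le t\le R-1$ we consider two conditions:
\begin{align*}
&g(S)\ge|S|+\min(|S|-1,t)\quad\text{for all nonempty }S;\tag*{\cond{G}{p,t}}\\
&\begin{array}{@{}l}\text{a triple of type $p$ that annihilates $\T$ and at least $t$ terms of \eqref{eq:pd}}\\ \text{annihilates all terms of \eqref{eq:pd}.}\end{array}\tag*{\cond{V}{p,t}}
\end{align*}
A set $S$ is \emph{tight} if it gives equality in \cond{G}{p,t}. Singletons are always tight. The principal case is $t=0$. There the conditions say that $g(S)\ge|S|$, and that a triple of type $p$ can annihilate $\T$ only term by term.

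\begin{theorem}\label{th:main}
Let $\T=[\A,\B,\C]_R$ satisfy \cond{G}{p,t} and \cond{V}{p,t} for some $p$ and $t$. Then $r_{\T}=R$. For every CPD of $\T$ there is a partition of $\{1,\dots,R\}$ into tight sets $S_1,\dots,S_u$ such that this CPD is a union of CPDs of $\T_{S_1},\dots,\T_{S_u}$. In particular:
\begin{enumerate}
\item[\textup{(i)}] if $r_{\C_S}=1$ for every tight $S$, then the third factor matrix of $\T$ is unique;
\item[\textup{(ii)}] if only singletons are tight, then the CPD of $\T$ is unique.
\end{enumerate}
\end{theorem}

In \S\ref{sec:families} we prepare the combinatorial tools. In \S\ref{sec:implications} we establish, for $m=R-r_{\C}+2$ and infinite $\F$, the implications
\begin{equation}\label{eq:scheme}
\begin{array}{rll}
\cond{H}{m}\Rightarrow\cond{C}{m}\Rightarrow\cond{U}{m}\Rightarrow\cond{W}{\le m}&\Rightarrow\ \cond{G}{p,0},\ \cond{V}{p,0}&\text{for }p=(m-1,0,K),\\[3pt]
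\eqref{eq:LP}&\Rightarrow\ \cond{G}{p,R-1},\ \cond{V}{p,R-1}&\text{for }p=(I,J,K).
\end{array}
\end{equation}
The first arrow (for $m\le R$) is the conjecture from \cite{DDL1}; the second and third are known. We use the parameter $t$ only at its two extreme values. It allows one argument to cover both lines of \eqref{eq:scheme}.

In \S\ref{sec:uniqueness} we prove Theorem \ref{th:main} and recover Theorems \ref{th:LP}--\ref{th:Gubkin}. Corollary \ref{cor:W} shows that \cond{W}{\le m} alone determines all CPDs. This strengthens the conclusion of Theorem \ref{th:DDL} and weakens the hypothesis of Theorem \ref{th:Gubkin}. We also prove a converse, and we disprove the most direct common generalization of Theorems \ref{th:LP} and \ref{th:Gubkin}.

In \S\ref{sec:range} we take all $p_i$ positive and $t=0$. For $R\ge9$ and $\min(I,J,K)>2\sqrt R+1$, generic factor matrices then satisfy the hypotheses of Theorem \ref{th:main}(ii) as soon as
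\begin{equation}\label{eq:range}
I+J+K\ge R+6\sqrt R+3 .
\end{equation}
This should be compared with Kruskal's $I+J+K\ge2R+2$. For $n\times n\times n$ tensors the range grows from less than $2n$ to $3n-O(\sqrt n)$. Over $\CC$, the term of order $\sqrt R$ cannot be avoided.

Two ingredients come from elsewhere. Annihilating triples underlie the substitution method for lower bounds on rank and border rank, in particular the compression argument of Landsberg and Micha{\l}ek \cite{LM}; here they are used to identify the terms. The notion of independence in \S\ref{sec:families} is an instance of the construction of matroids from submodular functions \cite{Edmonds,Lovasz}. The related Dilworth truncation is used in \cite{Sivan} under condition \eqref{eq:LP}.

\section{Independent families and their properties}\label{sec:families}
Fix $p$. A \emph{family} is a finite indexed collection of rank-$1$ tensors in $\F^{I\times J\times K}$, repetitions being allowed. For a nonempty family $S$, let $L_i(S)$ be the span of the mode-$i$ vectors of its members, and put
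\[
\rho_i(S):=\min(\dim L_i(S),p_i+1),\qquad g(S):=\rho_1(S)+\rho_2(S)+\rho_3(S)-2 .
\]
This agrees with \eqref{eq:g}, and $g=1$ on singletons. Each $\rho_i$ is the rank function of a truncated linear matroid, so it is nondecreasing and submodular.

Let $\widehat L_i(S)$ be $L_i(S)$ if $\dim L_i(S)\le p_i$, and the whole mode-$i$ space otherwise. This subspace grows with $S$. Adding rank-$1$ tensors to $S$ leaves $\rho_i(S)$ unchanged if and only if their mode-$i$ vectors lie in $\widehat L_i(S)$.

\begin{definition}
A family $X$ is \emph{independent} if $g(S)\ge|S|$ for all nonempty $S\subseteq X$. A rank-$1$ tensor $z$ is \emph{spanned} by $X$ if $g(S\cup\{z\})\le|S|$ for some nonempty $S\subseteq X$.
\end{definition}

Every family spans its own members. If $X$ is independent, then adjoining a further member $z$ preserves independence if and only if $X$ does not span $z$. Hence a maximal independent subfamily of a family spans every member of that family.

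\begin{lemma}\label{lem:blocks}
An independent family $X$ has a partition into nonempty \emph{blocks} $X_1,\dots,X_u$ with $g(X_k)=|X_k|$, such that every $z$ spanned by $X$ is spanned by some block. If $z$ is spanned by $X_k$, then its mode-$i$ vector lies in $\widehat L_i(X_k)$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Call a nonempty $S\subseteq X$ rigid if $g(S)=|S|$. Singletons are rigid. If two rigid sets $S,S'$ intersect, then
\[
|S\cup S'|\le g(S\cup S')\le g(S)+g(S')-g(S\cap S')\le|S|+|S'|-|S\cap S'| ,
\]
so their union is rigid. Therefore the maximal rigid sets partition $X$, and we take them as blocks.

If $g(S\cup\{z\})\le|S|$ for a nonempty $S\subseteq X$, then $|S|\le g(S)\le g(S\cup\{z\})\le|S|$. So $S$ is rigid and lies in a block $X_k$. Moreover, adding $z$ to $S$ changes none of the $\rho_i$. The mode-$i$ vector of $z$ thus lies in $\widehat L_i(S)\subseteq\widehat L_i(X_k)$.
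\end{proof}

We need the matroid partition theorem.

\begin{theorem}[\cite{EF}]\label{th:EF}
Let $f_1,\dots,f_q$ be rank functions of matroids on a finite set $X$. If $\sum_i f_i(S)\ge|S|$ for all $S\subseteq X$, then $X$ is a disjoint union of possibly empty sets $X^1,\dots,X^q$ with $f_i(X^i)=|X^i|$.
\end{theorem}

The next lemma produces all the annihilating triples that we need.

\begin{lemma}\label{lem:sep}
Let $X$ and $Y\neq\emptyset$ be disjoint families with
\begin{equation}\label{eq:sep}
g(S\cup Y)\ge|S|+g(Y)\qquad\text{for all }S\subseteq X .
\end{equation}
Then some triple $(E_1,E_2,E_3)$ of type $p$ annihilates every rank-$1$ tensor spanned by $X$ and satisfies $E_i\cap\widehat L_i(Y)=\{\mathbf 0\}$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
The functions $f_i(S):=\rho_i(S\cup Y)-\rho_i(Y)$ are rank functions of matroids on $X$, obtained by contracting $Y$. By \eqref{eq:sep} and Theorem \ref{th:EF}, there is a partition $X=X^1\cup X^2\cup X^3$ with
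\[
\rho_i(X^i\cup Y)=|X^i|+\rho_i(Y),\qquad i=1,2,3 .
\]
Let $E_i$ be the span of the mode-$i$ vectors of $X^i$. Since $\rho_i(Y)\ge1$, we have $|X^i|\le p_i$, so the triple has type $p$. If $\dim L_i(Y)>p_i$, then $X^i$ is empty and $E_i=\{\mathbf 0\}$. Otherwise the mode-$i$ vectors of $X^i$ are linearly independent modulo $L_i(Y)$. In both cases $E_i\cap\widehat L_i(Y)=\{\mathbf 0\}$.

Suppose that $z$ is not annihilated. For each $i$, the mode-$i$ vectors of $X^i\cup\{z\}$ are then linearly independent, and there are at most $p_i+1$ of them. Hence $\rho_i(S\cup\{z\})\ge|S\cap X^i|+1$ for every $S\subseteq X$. Summing over $i$ gives $g(S\cup\{z\})\ge|S|+1$, so $X$ does not span $z$.
\end{proof}

\section{Basic implications}\label{sec:implications}
In this section we derive scheme \eqref{eq:scheme}, beginning with its second line.

\begin{lemma}\label{lem:LP}
Let $p=(I,J,K)$. Condition \cond{V}{p,R-1} always holds. Condition \eqref{eq:LP} is equivalent to \cond{G}{p,R-1} with no tight sets other than singletons.
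\end{lemma}

\begin{proof}
A triple that annihilates $\T$ and all terms but one also annihilates the remaining term. Further, \cond{G}{p,R-1} reads $r_{\A_S}+r_{\B_S}+r_{\C_S}\ge2|S|+1$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $m=R-r_{\C}+2$. Suppose that \cond{U}{m} holds, or that $\F$ is infinite and \cond{W}{\le m} holds. Then, for every nonempty $S$,
\begin{equation}\label{eq:rank}
\min(r_{\A_S},m)\ge\min(|S|,\ |S|-r_{\C_S}+2).
\end{equation}
\end{lemma}

\begin{proof}
Put $\nu:=|S|-r_{\C_S}$. Then $\nu\le R-r_{\C}=m-2$, so it suffices to show that $r_{\A_S}\ge\min(|S|,\nu+2)$. Under \cond{U}{m} this follows by taking for $\vd$ the indicator vector of $S$.

Now let $\F$ be infinite and assume \cond{W}{\le m}. Choose a set $D$, disjoint from $S$, with $|D|=r_{\C}-r_{\C_S}$ and $\range(\C)=\range(\C_S)\oplus\range(\C_D)$. There is a vector $\vx$ such that $\vd:=\C^T\vx$ is nonzero at every index in $S$ and zero at every index in $D$. The number $q$ of nonzero entries of $\vd$ outside $S$ satisfies $q\le R-|S|-|D|=m-2-\nu$. Therefore
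\[
r_{\A_S}\ge r_{\M(\vd)}-q\ge\min(|S|+q,m)-q\ge\min(|S|,\nu+2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:W}
Under the assumptions of Lemma \ref{lem:rank}, conditions \cond{G}{p,0} and \cond{V}{p,0} hold for $p=(m-1,0,K)$, and every tight set $S$ has $r_{\C_S}=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:rank},
\[
g(S)=\min(r_{\A_S},m)+r_{\C_S}-1\ge\min(|S|+r_{\C_S}-1,\ |S|+1).
\]
This gives \cond{G}{p,0} and the claim about tight sets.

Let $(E_1,\{\mathbf 0\},E_3)$ annihilate $\T$, where $\dim E_1\le m-1$, and suppose that $\vc_r\notin E_3$. We must show that $\va_r\in E_1$. Choose $\vx$ with $\vx^TE_3=0$ and $\vx^T\vc_r\ne0$, and put $\vd:=\C^T\vx$. Then $\range(\M(\vd))\subseteq E_1$, so $r_{\M(\vd)}<m$. By \cond{W}{\le m}, we have $r_{\M(\vd)}\ge\omega(\vd)$. The range of $\M(\vd)$ lies in the span of the $\omega(\vd)$ vectors $\va_s$ with $d_s\neq0$, so it equals that span. In particular it contains $\va_r$.
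\end{proof}

The first arrow of \eqref{eq:scheme} is another consequence of Lemma \ref{lem:sep}.

\begin{proposition}\label{prop:HC}
For $1\le m\le R$, condition \cond{H}{m} implies condition \cond{C}{m}.
\end{proposition}

\begin{proof}
Regard the $\va_r\otimes\vb_r$ as $I\times J\times1$ tensors and take $p=(I,J,0)$, so that $g(S)=r_{\A_S}+r_{\B_S}-1$. Fix an index set $Y$ of size $m$, and let $X$ be its complement. By \cond{H}{m}, we have $r_{\A_Y}=r_{\B_Y}=m$ and
\[
g(S\cup Y)\ge|S|+2m-1=|S|+g(Y)\qquad\text{for }S\subseteq X .
\]
Lemma \ref{lem:sep} gives subspaces $E_1$ and $E_2$, meeting $\range(\A_Y)$ and $\range(\B_Y)$ trivially, such that $\va_r\in E_1$ or $\vb_r\in E_2$ for each $r\notin Y$.

Choose $\mathbf P\in\F^{m\times I}$ and $\mathbf Q\in\F^{m\times J}$ vanishing on $E_1$ and $E_2$, respectively, with $\mathbf P\A_Y=\mathbf Q\B_Y=\mathbf I_m$. By the Binet--Cauchy formula, the row vector $\mathcal C_m(\mathbf P)\otimes\mathcal C_m(\mathbf Q)$ maps the column of $\mathcal C_m(\A)\odot\mathcal C_m(\B)$ indexed by $Y'$ to $\det(\mathbf P\A_{Y'})\det(\mathbf Q\B_{Y'})$. This product is $1$ for $Y'=Y$. It is $0$ otherwise, since one of the two matrices then has a zero column. As $Y$ was arbitrary, $\mathcal C_m(\A)\odot\mathcal C_m(\B)$ has a left inverse.
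\end{proof}

\section{Uniqueness of one factor matrix and of the overall CPD}\label{sec:uniqueness}

\subsection{Conditions based on \cond{G}{p,t} and \cond{V}{p,t}}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $Z$ be the family of terms of \eqref{eq:pd}, which we identify with $\{1,\dots,R\}$. Let $\bar Z$ be the family of terms of an arbitrary CPD of $\T$, so that $|\bar Z|\le R$. We index the two families by disjoint sets.

Choose a maximal independent subfamily $\bar X$ of $\bar Z$, and extend it to a maximal independent subfamily $X=\bar X\cup Y$ of $\bar Z\cup Z$. Here $Y\subseteq Z$. The family $\bar X$ spans all members of $\bar Z$, and $X$ spans all members of $Z$.

\emph{Step 1: if $y\in Y$, then $X\setminus\{y\}$ spans fewer than $t$ members of $Z$.}
Since $X$ is independent, Lemma \ref{lem:sep} applies to the families $X\setminus\{y\}$ and $\{y\}$. It gives a triple of type $p$ that annihilates everything spanned by $X\setminus\{y\}$, but does not annihilate $y$. This triple annihilates all members of $\bar Z$, and hence $\T$. By \cond{V}{p,t}, it annihilates fewer than $t$ members of $Z$. This proves the claim.

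Since $X\setminus\{y\}$ spans the members of $Y\setminus\{y\}$, it follows that $|Y|\le t$. In particular, $Y$ is empty when $t=0$.

\emph{Step 2: counting.}
Let $X_1,\dots,X_u$ be the blocks of $X$, and write $\bar X_k:=X_k\cap\bar X$ and $Y_k:=X_k\cap Y$. Assign each member of $Z$ to a block that spans it, the members of $Y$ being assigned to their own blocks. Let $S_k\supseteq Y_k$ be the set assigned to $X_k$.

Suppose that $S_k\ne\emptyset$. Then $Y_k\ne S_k$. Indeed, otherwise take $y\in Y_k$. The family $X\setminus\{y\}$ contains $S_k\setminus\{y\}$ and all other blocks, so it spans the $R-1\ge t$ members of $Z\setminus\{y\}$, contrary to Step 1. Thus $|Y_k|\le\min(|S_k|-1,t)$.

By Lemma \ref{lem:blocks}, adding $S_k$ to $X_k$ changes none of the $\rho_i$. Together with \cond{G}{p,t} this yields
\begin{equation}\label{eq:chain}
|S_k|+\min(|S_k|-1,t)\le g(S_k)\le g(X_k)=|\bar X_k|+|Y_k|\le|\bar X_k|+\min(|S_k|-1,t).
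\end{equation}
Hence $|S_k|\le|\bar X_k|$, which is also true when $S_k$ is empty. Summation over $k$ gives
\[
R\le|\bar X|\le|\bar Z|\le R .
\]
So $r_{\T}=R$, $\bar X=\bar Z$, and $|S_k|=|\bar X_k|$ for all $k$. No $S_k$ is empty, because $X_k=\bar X_k\cup Y_k$ is not. Equality holds throughout \eqref{eq:chain}, so every $S_k$ is tight.

\emph{Step 3: the members of $\bar X_k$ sum to $\T_{S_k}$.}
Let $\mathcal D_k$ be $\T_{S_k}$ minus the sum of the members of $\bar X_k$. Then $\sum_k\mathcal D_k=0$. Fix $k$. For $S\subseteq X\setminus X_k$, independence gives
\[
g(S\cup X_k)\ge|S|+|X_k|=|S|+g(X_k).
\]
Apply Lemma \ref{lem:sep} to $X\setminus X_k$ and $X_k$. The resulting triple annihilates all members of $S_l$ and $\bar X_l$ for $l\ne k$. It therefore annihilates each $\mathcal D_l$ with $l\neq k$, and hence also $\mathcal D_k$.

By Lemma \ref{lem:blocks}, $\mathcal D_k$ lies in $\widehat L_1(X_k)\otimes\widehat L_2(X_k)\otimes\widehat L_3(X_k)$. The quotient map is injective on this space, since $E_i\cap\widehat L_i(X_k)=\{\mathbf 0\}$ for each $i$. Thus $\mathcal D_k=0$. As part of a CPD, $\bar X_k$ is a CPD of $\T_{S_k}$.

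This proves the main assertion, and (ii) is immediate. For (i), write $\T_{S_k}=\mathbf N\otimes\vc$ with a matrix $\mathbf N$. In a CPD of this tensor the products $\bar\va_s\otimes\bar\vb_s$ are linearly independent, since otherwise one term could be absorbed in the others. Reducing the third mode modulo $\vc$ shows that each of the $|S_k|$ vectors $\bar\vc_s$ is proportional to $\vc$.
\end{proof}

Theorem \ref{th:LP} now follows from Lemma \ref{lem:LP}.

\begin{remark}
The number of modes played no role. Theorem \ref{th:main} holds, with the same proof, for tensors of any order $q\ge3$, with $q$-tuples of subspaces and $g=\rho_1+\dots+\rho_q-(q-1)$.
\end{remark}

\subsection{Conditions based on \cond{W}{\le m} and \cond{U}{m}}

\begin{corollary}\label{cor:W}
Let $\T=[\A,\B,\C]_R$ and $m=R-r_{\C}+2$. Suppose that $\F$ is infinite and \cond{W}{\le m} holds, or that $\F$ is arbitrary and \cond{U}{m} holds. Let $P_1,\dots,P_v$ be the classes of indices of mutually proportional columns of $\C$, and write $\T_{P_k}=\mathbf N_k\otimes\tilde\vc_k$. Then:
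\begin{enumerate}
\item[\textup{(i)}] $r_{\T}=R$, and the third factor matrix of $\T$ is unique;
\item[\textup{(ii)}] the CPDs of $\T$ are exactly the decompositions obtained by writing each matrix $\mathbf N_k$ as a sum of $r_{\mathbf N_k}=|P_k|$ rank-$1$ matrices;
\item[\textup{(iii)}] the CPD of $\T$ is unique if and only if no two columns of $\C$ are proportional.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:W}, Theorem \ref{th:main} applies and each tight set lies in one class $P_k$. This gives (i), and shows that every CPD of $\T$ is a union of CPDs of the tensors $\T_{P_k}$. The latter correspond to shortest rank-$1$ expansions of the $\mathbf N_k$, and $r_{\mathbf N_k}=|P_k|$ because $r_{\T}=R$. Any union of such expansions has $R$ terms, which proves (ii). A nonzero matrix has only one shortest expansion exactly when its rank is $1$, which proves (iii).
\end{proof}

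Corollary \ref{cor:W} contains Theorems \ref{th:DDL} and \ref{th:Gubkin}. It also shows that the assumption on $\A\odot\B$ in Theorem \ref{th:DDL} is redundant.

\begin{example}
In \cite[Example 4.11]{DDL1} one has $R=7$ and $m=5$. Condition \cond{W}{\le5} holds there, while \cond{U}{5} fails. The only proportional columns of $\C$ are $\vc_2=\vc_5$ and $\vc_3=\vc_6$. By Corollary \ref{cor:W}, the terms with indices $1$, $4$ and $7$ occur in every CPD. The only freedom is to refactor the rank-$2$ matrices $\va_2\vb_2^T+\va_5\vb_5^T$ and $\va_3\vb_3^T+\va_6\vb_6^T$.
\end{example}

If nothing is known about $\C$ except its rank, then \cond{U}{m} cannot be relaxed for any pair $\A,\B$.

\begin{proposition}\label{prop:converse}
Let $\A$ and $\B$ have $R$ nonzero columns each, and let $2\le m\le R+1$. The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] \cond{U}{m} holds;
\item[\textup{(ii)}] for every $\C$ with $R$ nonzero columns and $r_{\C}\ge R-m+2$, the tensor $[\A,\B,\C]_R$ has rank $R$ and a unique third factor matrix.
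\end{enumerate}
\end{proposition}

\begin{proof}
Corollary \ref{cor:W} gives (i)$\Rightarrow$(ii). Suppose that (i) fails, so that $q:=r_{\M(\vd)}<\min(\omega(\vd),m)$ for some $\vd$. Choose a set $D$ of $q$ indices in the support of $\vd$. Put $\vc_r:=d_r\ve_{R+1}$ for $r\in D$, and $\vc_r:=\ve_r$ for $r\notin D$. Then $r_{\C}=\min(R,R-q+1)\ge R-m+2$, and
\[
[\A,\B,\C]_R=\M(\vd)\otimes\ve_{R+1}+\sum_{r\notin D}\va_r\otimes\vb_r\otimes(\ve_r-d_r\ve_{R+1}).
\]
Expanding $\M(\vd)$ in $q$ rank-$1$ matrices gives a PD with $R$ terms. Some $r\notin D$ has $d_r\ne0$, and then $\ve_r-d_r\ve_{R+1}$ is proportional to no column of $\C$. So (ii) fails.
\end{proof}

\subsection{A local form of \cond{U}{m} is not sufficient}
It is natural to try to unify Theorems \ref{th:LP} and \ref{th:Gubkin} by letting the threshold $m$ depend on the support of $\vd$:
\begin{equation}\label{eq:local}
r_{\M(\vd)}\ge|S|-r_{\C_S}+2\qquad\text{for every $\vd$ whose support $S$ has }|S|\ge2 .
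\end{equation}
Indeed, \eqref{eq:local} follows from the hypotheses of Theorem \ref{th:Gubkin}. It also follows from \eqref{eq:LP}, by Sylvester's rank inequality. However, it does not imply uniqueness.

\begin{example}
Let $\F=\mathbb R$ or $\CC$. In $\F^5$ put $\vu_1=\ve_1+2\ve_2$, $\vu_2=2\ve_1+\ve_2$ and $\vu_3=\ve_1-2\ve_2$. Define two $5\times8$ matrices by their columns:
\[
\A=\B:\quad \ve_1,\ \ve_2,\ \vu_i\pm\ve_{i+2};\qquad\qquad
\bar\A:\quad \ve_1\pm\ve_2,\ \vu_i\pm2\ve_{i+2}\qquad(i=1,2,3).
\]
All matrices $\va_r\va_r^T$ and $\bar\va_r\bar\va_r^T$ lie in the $9$-dimensional space $\mathcal S$ with basis
\[
\ve_1\ve_1^T,\quad\ve_2\ve_2^T,\quad\ve_1\ve_2^T+\ve_2\ve_1^T,\quad\vu_i\ve_{i+2}^T+\ve_{i+2}\vu_i^T,\quad\ve_{i+2}\ve_{i+2}^T\qquad(i=1,2,3).
\]
Let $\varphi(\mathbf X):=4x_{11}-4x_{22}+3x_{33}-3x_{44}+3x_{55}$. The eight matrices $\bar\va_r\bar\va_r^T$ are linearly independent and $\varphi$ vanishes on them, so they form a basis of $\mathcal S\cap\ker\varphi$. The values $\varphi(\va_r\va_r^T)$ form the vector
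\[
\mathbf v=[\,4\ \ {-4}\ \ {-9}\ \ {-9}\ \ 9\ \ 9\ \ {-9}\ \ {-9}\,]^T .
\]
Let the rows of $\C\in\F^{7\times8}$ be a basis of $\{\vd:\mathbf v^T\vd=0\}$. As $\mathbf v$ has no zero entry, $k_{\C}=7$. All frontal slices of $\T=[\A,\A,\C]_8$ lie in $\mathcal S\cap\ker\varphi$. Hence $\T$ has a second PD, with at most $8$ terms, built on the columns of $\bar\A$.

Condition \eqref{eq:local} asks that $r_{\M(\vd)}\ge2$ for $\omega(\vd)\ge2$, and $r_{\M(\vd)}\ge3$ for $\omega(\vd)=8$. Let $d_i^\pm$ be the entries of $\vd$ belonging to $\vu_i\pm\ve_{i+2}$, and put $w_i:=d_i^++d_i^-$ and $y_i:=d_i^+-d_i^-$. Viewing the $\vu_i$ in $\F^2$, we have
\[
\M(\vd)=\begin{bmatrix}\Diag(d_1,d_2)+\sum_iw_i\vu_i\vu_i^T&\mathbf Y\\ \mathbf Y^T&\Diag(w_1,w_2,w_3)\end{bmatrix},\qquad\mathbf Y=[\,y_1\vu_1\ \ y_2\vu_2\ \ y_3\vu_3\,].
\]
Let $\alpha$ count the indices with $w_i\ne0$, and $\beta$ those with $w_i=0\ne y_i$. Taking the Schur complement of the nonzero $w_i$ gives $r_{\M(\vd)}\ge\alpha+2\min(\beta,2)$.

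If $\omega(\vd)=8$, then $\alpha+\beta=3$, and the rank is at least $3$. If the rank is at most $1$, then $\beta=0$ and $\alpha\le1$. For $\alpha=0$ this clearly forces $\omega(\vd)\le1$. For $\alpha=1$, say $w_i\neq0$, the Schur complement $\Diag(d_1,d_2)+(w_i-y_i^2/w_i)\vu_i\vu_i^T$ must vanish. Then $w_i^2=y_i^2$ and $d_1=d_2=0$, so $\omega(\vd)=1$. Thus \eqref{eq:local} holds, although $[\A,\A,\C]_8$ is not a unique CPD.
\end{example}

\section{The range of the new conditions}\label{sec:range}
In this section $t=0$ and $(I_1,I_2,I_3):=(I,J,K)$. A property is \emph{generic} if it holds outside a proper algebraic subset of the space of factor matrices.

\subsection{Generic factor matrices}

\begin{theorem}\label{th:generic}
Let $\F=\mathbb R$ or $\CC$, let $R\ge9$, and put $e:=\lfloor2\sqrt R\rfloor+1$. Suppose that
\[
\min(I,J,K)>e\qquad\text{and}\qquad I+J+K\ge R+3e .
\]
Choose integers $1\le p_i\le I_i-e$ with $p_1+p_2+p_3=R$. Then generic $\A,\B,\C$ satisfy \cond{G}{p,0} and \cond{V}{p,0}, and only singletons are tight.
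\end{theorem}

This gives \eqref{eq:range}. For $n\times n\times n$ tensors it covers all $R$ with $9\le R\le3n-6\sqrt{3n}-3$. Some values are listed below; the first two columns are upper limits for the earlier theorems.
\[
\begin{array}{r|ccc}
n&\text{Theorem \ref{th:LP}}&\text{Theorems \ref{th:DDL}, \ref{th:Gubkin}}&\text{Theorem \ref{th:generic}}\\\hline
100&149&198&210\\
1000&1499&1998&2688
\end{array}
\]

The proof is a dimension count over $\CC$, for which we need two lemmas. For a subspace $\Lambda\subseteq V\otimes W$ put
\[
\Sigma(\Lambda):=\{([\va],[\vb])\in\mathbb P(V)\times\mathbb P(W):\ \va\otimes\vb\in\Lambda\}.
\]
We call $\Lambda$ \emph{$h$-thin} if it contains no subspace of dimension $h+1$ of the form $\va\otimes W_0$ or $V_0\otimes\vb$.

\begin{lemma}\label{lem:thin}
Let $h\ge1$ and $j\ge0$. If $\Lambda$ is $h$-thin and $\dim\Sigma(\Lambda)\ge h-1+j$, then $\dim\Lambda\ge\binom{j+2}{2}$.
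\end{lemma}

\begin{proof}
We show by induction on $j$ that for every irreducible closed $\Sigma\subseteq\Sigma(\Lambda)$ of dimension at least $h-1+j$, the corresponding products $\va\otimes\vb$ span a space $\langle\Sigma\rangle$ of dimension at least $\binom{j+2}2$. This is clear for $j=0$.

Let $j\ge1$. The fibres of both projections of $\Sigma$ have dimension at most $h-1$, so both images have dimension at least $j$. Choose a linear form $\ell$ on $V$ that vanishes at some, but not all, points of the first image. Let $\Sigma'$ be an irreducible component of $\Sigma\cap\{\ell=0\}$, so that $\dim\Sigma'=\dim\Sigma-1$.

The linear map $\va\otimes\vb\mapsto\ell(\va)\vb$ vanishes on $\langle\Sigma'\rangle$. Its image on $\langle\Sigma\rangle$ contains the vectors $\vb$ from a dense open subset of $\Sigma$, and so has dimension at least $j+1$. Hence $\dim\langle\Sigma\rangle\ge\binom{j+1}2+j+1=\binom{j+2}2$.
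\end{proof}

\begin{lemma}\label{lem:codim}
Let $e\ge7$ and $R<e^2/4$. The set of $(\A,\B,\C)\in(\CC^{e\times R})^3$ for which $\sum_r\va_r\otimes\vb_r\otimes\vc_r=0$, but not all summands are zero, has dimension less than $2eR$.
\end{lemma}

\begin{proof}
Put $h:=\lceil e/4\rceil$. Then $eh>R$, and since $e\ge7$,
\[
\binom{e-h+1}{2}\ge\frac{(3e+1)(3e-3)}{32}\ge\frac{e^2}4>R .
\]
By Lemma \ref{lem:thin} with $j=e-1-h$, every $h$-thin space $\Lambda'$ of dimension at most $R$ satisfies
\begin{equation}\label{eq:small}
\dim\Sigma(\Lambda')\le e-3 .
\end{equation}

Take a point of the set. Let $\Lambda$ be the span of the $\va_r\otimes\vb_r$, and put $k:=\dim\Lambda$. We construct subspaces $V_0,W_0\subseteq\CC^e$, starting from zero. Let $\Lambda'$ denote the image of $\Lambda$ in $(\CC^e/V_0)\otimes(\CC^e/W_0)$. As long as $\Lambda'$ is not $h$-thin, enlarge $V_0$ or $W_0$ by a lift of an offending vector $\va$ or $\vb$. Each such step lowers $\dim\Lambda'$ by at least $h+1$. At the end $\Lambda'$ is $h$-thin, and
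\begin{equation}\label{eq:drop}
k-k'\ge\tau(h+1),\qquad\text{where }k':=\dim\Lambda',\quad\tau:=\dim V_0+\dim W_0 .
\end{equation}

Divide the indices into four sets. Let $D_1$ consist of the $r$ with $\va_r\in V_0$, and $D_2$ of the remaining $r$ with $\vb_r\in W_0$. Let $D_3$ consist of $k'$ further indices whose products give a basis of $\Lambda'$, and let $D_4$ be the rest. If $\tau=0$, then $D_4\ne\emptyset$, because the nonzero products $\va_r\otimes\vb_r$ are linearly dependent.

There are finitely many possibilities for $\dim V_0$, $\dim W_0$, $k$ and $D_1,\dots,D_4$. Fix one. The corresponding tuples $(V_0,W_0,\A,\B,\C)$ form a constructible set, whose dimension we bound by choosing the components in turn.
\begin{itemize}
\item The pair $(V_0,W_0)$ has at most $\tau e$ parameters.
\item Each $(\va_r,\vb_r)$ with $r\in D_1\cup D_2$ has at most $e+\tau$ parameters.
\item Each $(\va_r,\vb_r)$ with $r\in D_3$ has at most $2e$ parameters. These pairs determine $\Lambda'$.
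\item Each $(\va_r,\vb_r)$ with $r\in D_4$ lies over a point of $\Sigma(\Lambda')$. By \eqref{eq:small} it has at most $(e-3)+2+\tau=e+\tau-1$ parameters.
\item The rows of $\C$ lie in the kernel of $\A\odot\B$, which leaves $e(R-k)$ parameters.
\end{itemize}
By \eqref{eq:drop}, the total is at most
\[
\tau e+(R-k')(e+\tau)-|D_4|+2ek'+e(R-k)\ \le\ 2eR-|D_4|-\tau(eh-R).
\]
This is less than $2eR$, because $\tau\ge1$ or $D_4\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:generic}]
Generically the mode-$i$ factor matrix has $k$-rank $\min(I_i,R)$, and then
\[
g(S)=1+\sum_{i=1}^3\min(|S|-1,p_i).
\]
Let $|S|\ge2$. If some $p_i\ge|S|-1$, the sum is at least $|S|+1$. Otherwise it equals $R\ge|S|$. So \cond{G}{p,0} holds, and only singletons are tight.

For \cond{V}{p,0} it suffices to treat $\F=\CC$. Indeed, a real triple violating the condition can be complexified, and a proper complex algebraic subset meets the real points in a proper algebraic subset. Note that $e\ge7$ and $R<e^2/4$.

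Let $\mathcal X$ be the space of all $(\A,\B,\C)$. Let $\mathcal G$ be the variety of triples $F=(F_1,F_2,F_3)$, where $F_i$ is an $e$-dimensional space of linear forms on $\CC^{I_i}$. Then $\dim\mathcal G=e(I+J+K-3e)$. Let $\mathcal B\subseteq\mathcal X\times\mathcal G$ consist of the points at which the trilinear form $\T$ vanishes on $F_1\times F_2\times F_3$, while some term of \eqref{eq:pd} does not.

For fixed $F$, restriction to $F$ is a surjective linear map from $\mathcal X$ onto $(\CC^{e\times R})^3$. By Lemma \ref{lem:codim}, the fibre of $\mathcal B$ over $F$ has codimension greater than $eR$ in $\mathcal X$. Therefore
\[
\dim\mathcal B<\dim\mathcal X+\delta,\qquad\delta:=e(I+J+K-3e-R)\ge0 .
\]
So the fibre of $\mathcal B$ over a generic point of $\mathcal X$ is empty or has dimension less than $\delta$.

Now suppose that \cond{V}{p,0} fails at $(\A,\B,\C)$. Then some triple $(E_1,E_2,E_3)$ of type $p$ annihilates $\T$ but not, say, the $r$-th term. The space $E_i^\perp$ of forms vanishing on $E_i$ has dimension at least $I_i-p_i\ge e$. Consider the triples $F$ with $F_i\subseteq E_i^\perp$ on which the $r$-th term does not vanish. They form a nonempty open subset of a product of Grassmannians of dimension at least $\sum_ie(I_i-p_i-e)=\delta$. All of them lie in the fibre of $\mathcal B$ over $(\A,\B,\C)$, so this point is not generic.
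\end{proof}

\subsection{The order of the correction term}

\begin{proposition}\label{prop:sharp}
Let $\F=\CC$ and $R\ge2$, and let the mode-$i$ factor matrix have $k$-rank $\min(I_i,R)$ for $i=1,2,3$. If \cond{G}{p,0} and \cond{V}{p,0} hold for some $p$, with only singletons tight, then $I+J+K\ge R+2\sqrt R+1$.
\end{proposition}

\begin{proof}
Replacing $p_i$ by $\min(p_i,I_i-1)$ does not change $g$. Since $g(\{1,\dots,R\})\ge R+1$, we then have $\sum_ip_i\ge R$. Condition \cond{V}{p,0} persists when the $p_i$ are decreased, so we may assume that $\sum_ip_i=R$. Put $e_i:=I_i-p_i\ge1$.

Consider the triples with $\dim E_i=p_i$ that annihilate $\T$. Such triples exist: distribute the terms over the modes in groups of sizes $p_1,p_2,p_3$. Each of them annihilates all $R$ terms, while $E_i$ contains at most $p_i$ columns of the mode-$i$ factor matrix. So $E_i$ is spanned by $p_i$ columns, and there are only finitely many such triples.

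On the other hand, these triples are locally defined by $e_1e_2e_3$ equations in a product of Grassmannians of dimension $\sum_ip_ie_i$. Hence
\[
e_1e_2e_3\ge\sum_ip_ie_i\ge R\min_ie_i .
\]
The two largest $e_i$ thus have product at least $R$, and so $I+J+K-R=e_1+e_2+e_3\ge2\sqrt R+1$.
\end{proof}

\section{Conclusion}
We have derived the uniqueness theorems of Kruskal, of Domanov and De Lathauwer, of Lovitz and Petrov, and of Gubkin from one statement about annihilating triples. Using all three modes extends the range of these deterministic conditions from below $2n$ to $3n-O(\sqrt n)$. In the setting of \cite{DDL1}, condition \cond{W}{\le m} determines every CPD.

The criterion is sufficient but not necessary. Theorem \ref{th:generic} measures its reach and is not a new bound for generic uniqueness. Like \cond{U}{m} and \cond{W}{\le m}, condition \cond{V}{p,0} is a statement about the solutions of a polynomial system, and we do not claim an efficient test for it. The best constant in front of $\sqrt R$, which lies between $2$ and $6$ by Proposition \ref{prop:sharp} and Theorem \ref{th:generic}, also remains open.

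\end{document}
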